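\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathpazo}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Renting and Planning with a Single Sample:\\
Exact and Truthful Prophet Inequalities\\ for Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
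A designer who rents out an asset commits it to today's agent before meeting tomorrow's. We ask how much is lost relative to a designer who meets all agents at once, and how much must be known about demand to lose no more. We answer both questions for every finite-horizon Markov decision process with known transitions and nonnegative rewards that are independent across stages. Rental games are a special case.

Each process has a \emph{width} $w$, defined by a minimum-flow problem. We prove that its optimal competitive ratio against a prophet is exactly $1/w$, and that a single sample from each distribution suffices to attain it. In the worst case, knowing the distributions gives no advantage over that sample. For directed acyclic graphs whose nodes can be covered by $k$ paths, the ratio is at least $1/(k+1)$. This closes the gap between $1/(2k)$ and $1/(k+1)$ that Cristi and Oren left for known distributions.

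The guarantee comes from a reduction that preserves incentives. With one sample per agent, any offline mechanism can be run online so that each agent receives each of her offline outcomes with exactly $1/w$ times its offline probability. For rentals this gives the optimal ratio $1/2$ in dominant strategies, with arbitrary preferences over the rental length and with stagewise individual rationality. The ratio extends to fleets of assets, with Bayesian incentives if the assets differ. We also obtain single-sample guarantees for consumer surplus and revenue.
\end{abstract}

\section{Introduction}\label{sec:intro}

The owner of an apartment, a car or a machine rarely knows the distribution of demand on each day of the coming season. A record of the previous season is easier to come by, and it contains one observation per day. This seems very little, since the right price for a rental depends on all the agents it would displace and on those whom they would displace in turn. We show that one season of data is enough to match the best worst-case guarantee available with full knowledge of the distributions.

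\paragraph{Rental games.}
Our starting point is the rental game of Berzack, Oshman and Talgam-Cohen~\cite{BOT25}. On each of $n$ days an agent arrives with a private value per day of rental, drawn independently from that day's distribution. If the asset is free, the designer may commit it to her for any number of consecutive days. Agents are \emph{stagewise-IR} (individually rational): their cumulative utility may never be negative. That work derives optimal mechanisms for known distributions. Among its open directions are the following three.
\begin{enumerate}
\item What is the competitive ratio of online rental, particularly against a benchmark that must also respect incentives?
\item What can be achieved with samples in place of distributions?
\item What if an agent's value is not additive over days?
\end{enumerate}

\paragraph{From renting to planning.}
Renting is one instance of a general problem. A system moves between states under the designer's control, and each state offers random opportunities that are seen only on arrival. A car may be returned at another station, and a machine may come back late or need repair. Cristi and Oren~\cite{CO24} introduced the prophet version of this problem for deterministic moves and known distributions. We study it for arbitrary Markov decision processes, with private types and unknown distributions.

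\paragraph{The challenge of a single sample.}
A natural rule keeps a \emph{scenario}, which is a type for every agent and initially consists of the samples. It enters each arriving agent's report into the scenario and then follows the optimal offline plan. This rule can fail badly.

\begin{example}\label{ex:intro}
Let $n$ be large. Agent $1$ has value $1$ per day. Agent $2$ has value $\varepsilon^{-2}$ with probability $\varepsilon$ and $0$ otherwise. All later values are $0$. A prophet earns about $1/\varepsilon$ per day. The natural rule keeps the asset for agent $2$ only if her sample is large, and it earns about $2$ per day.

Now change the rule. On a day when the asset is free, consult the plan \emph{before} entering the report. If the asset is busy in the plan, proceed as before. If it is free in the plan, proceed with probability $1/2$ and otherwise ignore the agent.

If agent $2$'s sample is $0$, she finds the asset free with probability $1/2$ and is then surely heard. If her sample is large, she surely finds it free and is heard with probability $1/2$. So she is heard with probability $1/2$ whatever her sample is.
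\end{example}

The modified rule is in fact our rental algorithm. On every instance, the event that an agent is heard has probability $1/2$ and is independent of the entire scenario. The scenario is therefore as good as a fresh sample whenever it is needed, although it has already influenced every earlier decision.

\subsection{Our Results}

We associate with each system a number $w$, its \emph{width} (Definition~\ref{def:width}). Informally, it is the amount of flow needed to follow any one offline plan while also visiting every state as often as that state can be visited.

\paragraph{The exact ratio.}
For every system, one sample per agent yields a $1/w$ fraction of the prophet's welfare, and no larger fraction can be guaranteed even with known distributions (Theorem~\ref{thm:main}). The theorem also covers stronger benchmarks, such as a prophet who foresees the random transitions. Each benchmark has its own width. For deterministic systems, $w$ is the size of a largest antichain of a certain kind, and the ratio can be computed in polynomial time for each graph.

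\paragraph{A reduction for all objectives.}
Any offline mechanism can be simulated online from one sample, with the probability of each non-null outcome scaled by exactly $1/w$ (Theorem~\ref{thm:sim}). Bayesian truthfulness is preserved. Dominant-strategy truthfulness is preserved whenever each agent is met at a single state, as in rental games and in the model of~\cite{CO24}. In particular, online rental obtains half the reward of any truthful offline mechanism, for every objective of~\cite{BOT25} (Corollary~\ref{cor:rental}).

\paragraph{Fleets.}
Suppose that there are many assets, each agent uses at most one, and every state of every asset can be reached with certainty. Then the optimal ratio of the fleet equals that of its worst asset, and again one sample suffices (Theorem~\ref{thm:fleet}).

\paragraph{Consumer surplus and revenue.}
In the single-parameter game of~\cite{BOT25}, one sample gives consumer surplus at least $1/3$ of the prophet's \emph{welfare}, or any fraction below $1/2$ if payments may be lotteries. For regular distributions it gives $1/8$ of the optimal offline revenue (Theorem~\ref{thm:objectives}). We do not claim that $1/3$ and $1/8$ are optimal.

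\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Earlier guarantee & This work\\
 & (known distributions) & (one sample)\\
\midrule
One asset, any values for rental lengths & $1/2$ \cite{CO24} & $1/2$\\
DAG covered by $k$ paths & $1/(2k)$ \cite{CO24} & $1/(k+1)$\\
Any finite-horizon MDP & & $1/w$\\
Fleet of rental assets & $1/2$ in a related model \cite{DSSX18} & $1/2$\\
\bottomrule
\end{tabular}
\caption{Welfare guarantees. Each entry in the last column is optimal even for known distributions.}
\end{table}

\paragraph{Paper organization.}
Section~\ref{sec:model} defines the model and Section~\ref{sec:width} the width. Section~\ref{sec:sim} gives the reduction, and Section~\ref{sec:exact} shows that its loss is unavoidable. Section~\ref{sec:fleet} treats fleets, and Section~\ref{sec:rental} returns to the rental game. Sections~\ref{sec:tech} and~\ref{sec:future} review the techniques and list open problems.

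\subsection{Related Work}

\paragraph{Renting and stagewise individual rationality.}
Rental games were defined in~\cite{BOT25} and extended to several buyers per day in~\cite{BOT26}. Both papers assume known distributions. Our consumer-surplus mechanisms screen agents by a first-day threshold payment, as in~\cite{BOT25}, or by a payment charged with small probability, as in~\cite{BOT26}.

\paragraph{Prophet inequalities over time.}
Abels, Pitschmann and Schmand~\cite{APS23} introduced the rental problem with i.i.d.\ public values. The closest work to ours is that of Cristi and Oren~\cite{CO24}. With known distributions, they obtain $1/2$ when one path visits all nodes, by mixing that path with the prophet's. For graphs covered by $k$ paths they obtain $1/(2k)$ and prove an upper bound of $1/(k+1)$, which they match for graphs composed of disjoint paths. Our covers generalize their mixture. Dickerson et al.~\cite{DSSX18} obtain $1/2$ for matching reusable resources to arrivals with known distributions.

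\paragraph{Lookahead in Markov decision processes.}
Merlis, Baudry and Perchet~\cite{MBP24} find exact ratios between a policy that sees \emph{no} reward before acting and policies with lookahead. They relate these to the coverability coefficient of~\cite{XFBJK23}. Prophet inequalities concern a different pair: a policy that sees current rewards and one that sees all rewards. Our impossibility proof follows their combination of the minimax theorem with rare, large rewards, and adds a deterministic component.

\paragraph{Single-sample prophet inequalities.}
This line of work began with Azar, Kleinberg and Weinberg~\cite{AKW14}. The optimal ratio $1/2$ is known for one item~\cite{RWW20} and, very recently, for matroids~\cite{ABHHMS26} and for vertex-arrival matching and XOS valuations~\cite{CZ26,Match26}. The matroid algorithm maintains a configuration of samples and real values that keeps its product distribution, as our scenario does. The reshuffling of past values and samples in Section~\ref{sec:fleet} is the device of~\cite{CZ26,Match26}. These results do not cover rentals, because disjoint intervals do not form a matroid and the days of a rental may be complements. For truthful sample-based combinatorial auctions, see~\cite{DKLRS24} and the discussion in~\cite{CD26}.

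\section{Our Model}\label{sec:model}

\subsection{Systems and Agents}

A \emph{system} $\M$ has a finite set of states $U$, partitioned into stages $U_1,\dots,U_n$, and an initial distribution $\nu$ on $U$. Each state $u$ has its own finite nonempty set of actions $A(u)$. Let $A_i$ be the set of actions at stage $i$, and let $A=\bigcup_i A_i$. An action $a\in A_i$ leads to a state of a later stage or ends the run, according to a known distribution $T(\cdot\mid a)$. Transitions use fresh randomness. We assume that every state can be reached with positive probability. Every finite-horizon MDP with finitely many states and actions has this form, once time is included in the state. The system is \emph{deterministic} if $\nu$ and all $T(\cdot\mid a)$ are point masses.

Agent $i$ is met if the run visits stage $i$. Her type $\theta_i\sim\D_i$ specifies a value $\theta_i(a)\ge0$, of finite mean, for being served by each action $a\in A_i$. Types are independent, with joint law $\D=\prod_i\D_i$. The values of a single agent may be arbitrarily correlated. For a profile $X$ and $x\in\R^A$, we write $X_i\cdot x=\sum_{a\in A_i}X_i(a)x(a)$ and $X\cdot x=\sum_iX_i\cdot x$.

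The designer may also take an action without serving the agent, for example by driving a car empty. This matters only for incentives, since values are nonnegative.

\paragraph{The rental system.}
Stage $i$ has one state, ``the asset is free on day $i$.'' The action \emph{skip} has value $0$ and leads to day $i+1$. Renting for $\ell$ days leads to day $i+\ell$ and has value $\theta_i(\ell)$, where $\theta_i$ is any nondecreasing function with $\theta_i(0)=0$. The run ends after day $n$. The game of~\cite{BOT25} is the case $\theta_i(\ell)=\ell v_i$. We also allow rentals whose length $L$ is random with a known law; their value is $\E_L[\theta_i(L)]$.

\paragraph{Flows.}
For $f\in\R_{\ge0}^A$ write $f(u)=\sum_{a\in A(u)}f(a)$. We call $f$ a \emph{flow of value $W$} if
\begin{equation}\label{eq:flow}
f(u)=W\nu(u)+\sum_{a\in A}f(a)\,T(u\mid a)\qquad\text{for all }u\in U.
\end{equation}
Let $\cP$ be the polytope of \emph{unit flows}, those of value $1$. If a policy does not foresee transitions, then the probabilities with which it takes the actions form a unit flow. Conversely, a unit flow $g$ is realized by choosing $a$ at $u$ with probability $g(a)/g(u)$.

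\subsection{Benchmarks and Mechanisms}

A \emph{benchmark} is a compact convex set $\cQ$ with $\cP\subseteq\cQ\subseteq\R^A_{\ge0}$, such that $\sum_{a\in A_i}x(a)\le1$ for all $x\in\cQ$ and all $i$. Its value is
\[
\OPT_\cQ(\D)=\E_{\theta\sim\D}\Big[\max_{x\in\cQ}\theta\cdot x\Big].
\]
The default is $\cQ=\cP$, the \emph{prophet} who knows all types. A prophet who also foresees transitions corresponds to a larger polytope.

\paragraph{Outcomes and utilities.}
An \emph{outcome} for agent $i$ is either the null outcome $\emptyset$ or a pair $(a,p)$ of an action $a\in A_i$ and a schedule $p$ of nonnegative payments. The schedule may be contingent on the transition that follows $a$. Agents maximize expected utility, and $\emptyset$ has utility $0$. Our reduction assumes nothing else about utilities. A \emph{quasilinear} agent has utility equal to value minus payment. A \emph{stagewise-IR} agent has the same utility, except that it is $-\infty$ if her cumulative utility is ever negative~\cite{BOT25,BOT26}.

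\paragraph{Offline mechanisms.}
An \emph{offline mechanism} for $\cQ$ maps each reported profile $X$ to a \emph{plan} $x^X\in\R^A_{\ge0}$, which is coordinatewise at most some point of $\cQ$, and to distributions $K^X_a$ over payment schedules. Agent $i$ is served by $a\in A_i$ with probability $x^X(a)$, and her schedule is then drawn from $K^X_a$. With the remaining probability she gets $\emptyset$. For $\cQ=\cP$, this describes each agent's outcome in any mechanism that collects all reports before running the system. All maps are assumed measurable.

\paragraph{Online mechanisms.}
A \emph{single-sample mechanism} knows $\M$ and receives one profile $s\sim\D$, independent of $\theta$. It has no other information about $\D$, and it hears from each agent only at her stage.

A mechanism is \emph{truthful} if reporting the true type maximizes expected utility for all reports of the others. For an online mechanism we require this even if the agent sees the samples and the whole history. A mechanism is \emph{Bayesian truthful} if the true report is optimal for an agent who sees only her own type, given that the others report truthfully.

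\section{The Width of a System}\label{sec:width}

For a state $u$, let $d(u)=\max_{x\in\cQ}x(u)>0$ be the largest probability with which the benchmark can visit $u$.

\begin{definition}[Covers and width]\label{def:width}
A flow $f$ \emph{covers} $x\in\R^A_{\ge0}$ if
\[
f(a)\ge x(a)\ \text{ for all }a\in A,\qquad\text{and}\qquad f(u)\ge d(u)\ \text{ for all }u\in U.
\]
Let $\cov(x)$ be the least value of a flow that covers $x$. The \emph{width} is $w(\M,\cQ)=\sup_{x\in\cQ}\cov(x)$, and we write $w(\M)=w(\M,\cP)$.
\end{definition}

The width is finite, because choosing actions uniformly at random gives a unit flow that is positive everywhere. A cover remains a cover when scaled up. Hence, for $W\ge w(\M,\cQ)$, every plan has a cover of value exactly $W$.

\begin{proposition}\label{prop:kappa}
For $\cQ=\cP$, let $\kappa=\cov(0)$. Then $\kappa\le w(\M)\le\kappa+1$. In particular, a rental system has width at most $2$.
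\end{proposition}
\begin{proof}
Every cover of $x$ covers $0$. If $f_0$ covers $0$ and $x\in\cP$, then $f_0+x$ is a flow that covers $x$. In a rental system, the unit flow that always skips covers $0$.
\end{proof}

In a deterministic system, order $U\cup A$ by letting $c\prec c'$ if some run passes through $c$ and later through $c'$. This is a partial order, and every chain lies on a run.

\begin{proposition}\label{prop:antichain}
If $\M$ is deterministic, then $w(\M)$ is the largest size of an antichain in $U\cup A$ that contains at most one action. Hence $w(\M)\in\{k,k+1\}$, where $k$ is the least number of runs that together visit all states.
\end{proposition}
\begin{proof}
Here $d\equiv1$, and unit flows are convex combinations of runs. Let $C$ be an antichain with at most one action, and let $x$ be a run that contains this action, if there is one. A cover $f$ of $x$ has $f(c)\ge1$ for all $c\in C$. Each run meets $C$ at most once, so $f$ has value at least $|C|$.

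Conversely, let $x$ be a run. Apply Dilworth's theorem to the set consisting of $U$ and the actions of $x$. This set splits into as many chains as the size of its largest antichain, which contains at most one action. Extending the chains to runs and adding these gives a cover of $x$. Since $\cov$ is convex, the bound extends to all of $\cP$. Finally, Dilworth's theorem shows that the largest antichain in $U$ has size $k$.
\end{proof}

For a deterministic system, $w(\M)$ can thus be computed in polynomial time, with one maximum-antichain computation for $U$ and one for each action.

\section{From Offline Mechanisms to Single-Sample Mechanisms}\label{sec:sim}

Fix an offline mechanism for $\cQ$ and a number $W\ge w(\M,\cQ)$. For each profile $X$, fix a cover $f^X$ of $x^X$ with value $W$, for instance the lexicographically first one.

\begin{algorithm}[h]
\caption{Single-sample simulation}\label{alg:main}
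Initialize the scenario $X\gets s$\;
\While{the run is at some state $u\in U_i$}{
 With probability $d(u)/f^X(u)$, declare the step \emph{live}\;
 \If{the step is live}{
  Ask agent $i$ for her type and overwrite $X_i$ with the report\;
  Using the updated $X$, select each $a\in A(u)$ with probability $x^X(a)/d(u)$, and select nothing with the remaining probability\;
  If $a$ is selected, take it and serve the agent, with a schedule drawn from $K_a^X$\;
 }
 \If{no action has been taken}{
  Using the current $X$, take $a\in A(u)$ with probability $\dfrac{f^X(a)-x^X(a)}{f^X(u)-x^X(u)}$, without serving the agent\;
 }
}
\end{algorithm}

The probabilities are valid because $x^X(u)\le d(u)\le f^X(u)$ and $x^X\le f^X$. A step that is not live requires $f^X(u)>d(u)$, and a live step that selects nothing requires $x^X(u)<d(u)$. So the last denominator is positive whenever it is used.

\begin{theorem}[Simulation]\label{thm:sim}
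For every product distribution $\D$, Algorithm~\ref{alg:main} has the following properties.
\begin{enumerate}
\item Suppose that the other agents report truthfully. For each type and report of agent $i$, and each set $O$ of non-null outcomes, her outcome lies in $O$ with exactly $1/W$ times the probability that it does in the offline mechanism.
\item If the offline mechanism is Bayesian truthful, so is the online mechanism.
\item If the offline mechanism is truthful and each stage has one state, the online mechanism is truthful.
\end{enumerate}
\end{theorem}

The theorem rests on the following lemma. Let $X^i$ be the scenario after all stages before $i$ have been processed or passed over, so that $X^1=s$. Let $L_u$ be the event that the run visits $u$ and that step is live.

\begin{lemma}\label{lem:fresh}
Let $u\in U_i$, and suppose that the agents before $i$ report truthfully. The run visits $u$ with probability $\E_{X\sim\D}[f^X(u)]/W$, and $\Pr[L_u]=d(u)/W$. Conditioned on $L_u$, the pair $(X^i,\theta_i)$ has law $\D\times\D_i$.
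\end{lemma}
\begin{proof}
The statement does not involve the reports of agents $i,\dots,n$, so we may assume that everyone is truthful. Say that an event $E$ has \emph{density $\rho$ at time $i$} if
\[
\Pr[E\text{ and }X^i\in B]=\int_B\rho(X)\,\D(dX)\qquad\text{for all measurable }B.
\]
Let $Z_i$ be the first state of the run whose stage is at least $i$, if there is one. We prove by induction on $i$ that, for every state $v$ of stage at least $i$, the event $Z_i=v$ has density
\begin{equation}\label{eq:invariant}
\nu(v)+\frac1W\sum_{a\in A_1\cup\dots\cup A_{i-1}}f^X(a)\,T(v\mid a)
\end{equation}
at time $i$. This holds for $i=1$ because the initial state is independent of $s$.

Assume it holds for $i$, and let $u\in U_i$. By~\eqref{eq:flow}, visiting $u$ has density $f^X(u)/W$ at time $i$. Therefore $L_u$ has density $d(u)/W$, \emph{which does not depend on $X$}. Also, $\theta_i$ is independent of the pair $(X^i,\mathbf 1_{L_u})$. This gives the three claims of the lemma for $u$.

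It remains to advance the induction. On $L_u$ we have $X^{i+1}=(\theta_i,X^i_{-i})$. Since $\D$ is a product distribution, this profile has conditional law $\D$. So $L_u$ has density $d(u)/W$ at time $i+1$ as well. Consequently, serving the agent by $a\in A(u)$ has density $x^X(a)/W$ at time $i+1$.

A step that is not live leaves the scenario unchanged. Hence visiting $u$ without serving the agent has density
\[
\frac{f^X(u)-d(u)}{W}+\frac{d(u)-x^X(u)}{W}=\frac{f^X(u)-x^X(u)}{W}
\]
at time $i+1$. It follows that taking $a$ without service has density $(f^X(a)-x^X(a))/W$. In total, taking $a$ has density $f^X(a)/W$ at time $i+1$.

Now let $v$ have stage greater than $i$. The event $Z_{i+1}=v$ occurs in one of two disjoint ways. Either $Z_i=v$, and the scenario is unchanged, or some $a\in A_i$ is taken and leads to $v$. Adding the densities gives~\eqref{eq:invariant} for $i+1$.
\end{proof}

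\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $O_a=\{p:(a,p)\in O\}$, and suppose that agent $i$ reports $b$. By Lemma~\ref{lem:fresh}, whatever her type, her outcome lies in $O$ with probability
\[
\sum_{u\in U_i}\frac{d(u)}W\sum_{a\in A(u)}\E_{X_{-i}\sim\D_{-i}}\left[\frac{x^{(b,X_{-i})}(a)}{d(u)}\,K_a^{(b,X_{-i})}(O_a)\right].
\]
The factors $d(u)$ cancel, which proves part~1. Since $\emptyset$ has utility $0$, the expected utility of every report is scaled by $1/W$. This proves part~2.

For part~3, let $U_i=\{u\}$ and condition on any history that reaches $u$. The non-null part of the agent's outcome distribution is that of the offline mechanism at $(b,X^i_{-i})$, multiplied by $1/f^{X^i}(u)$. This factor is positive and does not depend on $b$. Hence the true report remains optimal.
\end{proof}

\section{The Exact Competitive Ratio}\label{sec:exact}

\begin{theorem}[Main theorem]\label{thm:main}
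Let $\M$ be a system, let $\cQ$ be a benchmark, and let $w=w(\M,\cQ)$.
\begin{enumerate}
\item There is a single-sample mechanism with expected welfare $\OPT_\cQ(\D)/w$ for every product distribution $\D$. For quasilinear agents it is ex post IR and Bayesian truthful, and it is truthful if each stage has one state.
\item For every $\alpha>1/w$, there is a product distribution $\D$ on which every online policy has expected welfare less than $\alpha\,\OPT_\cQ(\D)$. This holds even if the policy knows $\D$ and observes the true types of all stages up to the current one.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part 1.} We simulate the VCG mechanism. Choose $x^X\in\arg\max_{x\in\cQ}X\cdot x$, and let
\[
V_i=X_i\cdot x^X,\qquad \pi_i=\max_{x\in\cQ}\sum_{j\ne i}X_j\cdot x-\sum_{j\ne i}X_j\cdot x^X .
\]
Values are nonnegative, so $0\le\pi_i\le V_i$. An agent served by $a$ pays $(\pi_i/V_i)X_i(a)$, where $0/0=0$. She never pays more than her reported value, and her expected payment is $\pi_i$. Up to a term independent of her report, her expected utility is $(\theta_i,X_{-i})\cdot x^X$, which the true report maximizes. Now apply Theorem~\ref{thm:sim} with $W=w$.

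\emph{Part 2.} Choose $x\in\cQ$ with $\gamma:=1/\cov(x)<\alpha$. Let $C=U\cup\{a:x(a)>0\}$. Set $t_u=d(u)$ for states and $t_a=x(a)$ for actions in $C$. Every cover is a multiple of a unit flow, so
\[
\gamma=\max_{g\in\cP}\ \min_{c\in C}\ \frac{g(c)}{t_c}.
\]
By the minimax theorem, some distribution $\mu$ on $C$ satisfies $\sum_c\mu_c\,g(c)/t_c\le\gamma$ for all $g\in\cP$. Put $\lambda_c=\mu_c/t_c$ for $c\in C$, and $\lambda_a=0$ for the remaining actions. Then
\begin{equation}\label{eq:dual}
\sum_a\lambda_ax(a)+\sum_u\lambda_ud(u)=1,
\qquad
\sum_a\lambda_ag(a)+\sum_u\lambda_ug(u)\le\gamma\quad\text{for all }g\in\cP.
\end{equation}
Let $(B_u)_{u\in U}$ be independent Bernoulli variables with mean $\varepsilon$, and define
\[
\theta_i(a)=\lambda_a+\lambda_uB_u/\varepsilon\qquad\text{for }u\in U_i,\ a\in A(u).
\]

Consider an online policy, and let $g\in\cP$ be its action probabilities. Whether it visits $u$ is determined before $B_u$ is observed, so the two are independent. Its expected welfare is therefore at most $\sum_a\lambda_ag(a)+\sum_u\lambda_ug(u)\le\gamma$.

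The benchmark can use $x$ when all $B_u$ are $0$. When only $B_u$ is $1$, it can use a point of $\cQ$ that visits $u$ with probability $d(u)$. By~\eqref{eq:dual},
\[
\OPT_\cQ(\D)\ge(1-\varepsilon)^{|U|}\sum_a\lambda_ax(a)+\sum_u\varepsilon(1-\varepsilon)^{|U|-1}\frac{\lambda_ud(u)}{\varepsilon}\ge(1-\varepsilon)^{|U|}.
\]
For small $\varepsilon$ we have $\gamma<\alpha(1-\varepsilon)^{|U|}$, as required.
\end{proof}

\paragraph{Running time.}
For $\cQ=\cP$, the plans, the payments and $d$ are computed by dynamic programming, and covers by linear programming. The mechanism thus runs in time polynomial in the size of $\M$, given any $W\ge w(\M)$. One can always take $W=\kappa+1$. For deterministic systems one can compute $w(\M)$ itself.

\medskip
In the model of~\cite{CO24}, a path is chosen online from the source to the target of a DAG. The values of the edges leaving a node are revealed when it is visited, and are independent across nodes.

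\begin{corollary}\label{cor:dag}
Suppose that $k$ source--target paths are necessary and sufficient to cover the nodes of a DAG. Its optimal competitive ratio is $1/(k+1)$ if some $k$ nodes and one edge form an antichain, and $1/k$ otherwise. A polynomial-time truthful mechanism attains this ratio from one sample.
\end{corollary}
\begin{proof}
Make each node other than the target its own stage, in topological order. Apply Proposition~\ref{prop:antichain} and Theorem~\ref{thm:main}.
\end{proof}

The first case occurs for every $k$: take $k$ parallel two-edge paths together with a direct edge from the source to the target.

\section{Fleets of Assets}\label{sec:fleet}

A \emph{fleet} consists of systems $\M_1,\dots,\M_m$, called assets, with the same $n$ stages and independent transitions. Agent $i$ has a value for each stage-$i$ action of each asset, and can be served by at most one of these actions. Here every agent submits a report at her stage, even if no asset is available.

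We assume that each state of each asset can be reached with probability $1$, so that $d\equiv1$. This holds for deterministic systems and for rental systems with random lengths. Viewed as a single system, a fleet can have width exponential in $m$. The next theorem avoids any dependence on $m$.

A \emph{fleet plan} is a tuple $(x_1,\dots,x_m)$ of nonnegative vectors. Each $x_j$ is at most some unit flow of $\M_j$, and for each $i$ the stage-$i$ entries of all the vectors sum to at most $1$. Fleet plans form a polytope. It contains the service probabilities of any prophet who operates the whole fleet. An offline mechanism maps profiles to fleet plans and payment distributions, and determines each agent's outcome as before.

\begin{theorem}\label{thm:fleet}
Let $W\ge\max_jw(\M_j)$. Every offline mechanism for the fleet has a single-sample simulation that satisfies parts~1 and~2 of Theorem~\ref{thm:sim}.

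Consequently, the optimal welfare ratio of the fleet is exactly $1/\max_jw(\M_j)$, and a Bayesian truthful single-sample mechanism attains it. The mechanism can be made truthful if the assets are identical, agents value them identically, and each stage has one state.
\end{theorem}
\begin{proof}
Fix a cover $f_j^X$ of $x_j^X$ with value $W$, for each $j$ and $X$. Each asset $j$ keeps its own scenario $S^j$, initially $s$. Stage $i$ proceeds as follows.
\begin{enumerate}
\item Each asset $j$ that is at a stage-$i$ state $u$ becomes live with probability $1/f_j^{S^j}(u)$.
\item Form a profile $H$. For $l<i$, a fresh fair coin decides whether $H_l$ is $s_l$ or agent $l$'s report. Let $H_i$ be agent $i$'s report, and let $H_l=s_l$ for $l>i$. Every live asset sets $S^j\gets H$.
\item Draw agent $i$'s offline outcome at $H$. If it names an action at a state $u$ of asset $j$, and $j$ is live at $u$, carry it out. Otherwise the agent gets $\emptyset$.
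\item Every other asset at stage $i$ moves by the last line of Algorithm~\ref{alg:main}, using its own current scenario.
\end{enumerate}

\emph{The invariant.} Suppose that reports are truthful. Draw $Y_l^0,Y_l^1\sim\D_l$ and uniform bits $\sigma_l$, all independently, and set $s_l=Y_l^{\sigma_l}$ and $\theta_l=Y_l^{1-\sigma_l}$. Condition on $Y$. We record each scenario by its index $z\in\{0,1\}^n$, which stands for the profile $(Y_l^{z_l})_l$.

Fix an asset $j$. We claim that~\eqref{eq:invariant} holds for it, with densities now taken relative to the uniform distribution on indices. This is true initially, since the index of $s$ is $\sigma$.

Assume it holds before stage $i$. Let $u$ be a stage-$i$ state of asset $j$, and let $L$ be the event that $j$ is live at $u$. As in Lemma~\ref{lem:fresh}, $L$ has constant density $1/W$. So, conditioned on $L$, the old index of $S^j$ is uniform. Its coordinates $i,\dots,n$ are still $\sigma_i,\dots,\sigma_n$, which are therefore conditionally uniform. The index of $H$ consists of $i-1$ fresh uniform bits followed by $1-\sigma_i,\sigma_{i+1},\dots,\sigma_n$. Hence it too is uniform conditioned on $L$.

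Thus $L$ has density $1/W$ after the update, and service by $a\in A(u)$ has density $x_j^X(a)/W$. An asset that is not live keeps its scenario. The last two paragraphs of the proof of Lemma~\ref{lem:fresh} now apply with $d(u)=1$, and complete the induction.

\emph{Outcomes.} We showed that, for every $Y$, the event $L$ has probability $1/W$ and the index of $H$ is uniform given $L$. Averaging over $Y$, the profile $(\theta_i,H_{-i})$ has law $\D$ given $L$. Neither $L$ nor $H_{-i}$ depends on agent $i$'s report. Parts~1 and~2 follow by the calculation in the proof of Theorem~\ref{thm:sim}, summing over assets as well as states.

\emph{Welfare.} Apply the VCG construction of Theorem~\ref{thm:main} to the polytope of fleet plans. For the matching upper bound, use the distribution from Theorem~\ref{thm:main} on an asset of largest width, and give all other assets value $0$.

\emph{Identical assets.} Replace each $x_j^X$ by the average of $x_1^X,\dots,x_m^X$. This preserves optimality and makes the asset named in step~3 uniform, independently of the action and the payment. Condition on the history, on $H_{-i}$ and on the set $\Lambda$ of live assets. A report $b$ then gives $|\Lambda|/m$ times the offline expected utility at $(b,H_{-i})$, so the true report is optimal.
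\end{proof}

Given $W$, the welfare mechanism runs in polynomial time, since its plans and payments come from linear programs.

\section{Finding Single-Sample Rental Mechanisms}\label{sec:rental}

In a rental system with $W=2$, we cover a plan by its own unit flow plus the flow that always skips. Algorithm~\ref{alg:main} then takes a simple form. Let $q$ be the probability that the current plan has the asset free today. With probability $1/(1+q)$, enter the agent's report into the scenario and give her what the new plan gives her. Otherwise skip. For deterministic plans, this is the rule of Example~\ref{ex:intro}.

\subsection{Welfare and the Offline-Mechanism Benchmark}

An \emph{objective} is the expected sum over agents of a function of the agent's type and outcome that vanishes at $\emptyset$. This includes all the reward functions of~\cite{BOT25}.

\begin{corollary}\label{cor:rental}
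Consider a rental game with stagewise-IR agents and arbitrary nondecreasing values for rental lengths.
\begin{enumerate}
\item A polynomial-time, truthful, stagewise-IR mechanism obtains half of the prophet's welfare from one sample.
\item Given any truthful stagewise-IR offline mechanism, a truthful stagewise-IR single-sample mechanism obtains exactly half of its reward, for all objectives simultaneously.
\end{enumerate}
The factor $1/2$ is optimal for each of welfare, revenue and consumer surplus, even with known distributions and values $\theta_i(\ell)=\ell v_i$.
\end{corollary}
\begin{proof}
Part~2 is Theorem~\ref{thm:sim} with $W=2$. For part~1, spread the VCG payment by charging $(\pi_i/V_i)(X_i(\ell)-X_i(\ell-1))$ on the $\ell$-th day of the rental. A truthful agent then has nonnegative utility on every day. Stagewise IR can only lower the utility of a false report, so the offline mechanism remains truthful, and part~2 applies.

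For optimality, let $v_1=1$. Let $v_2$ be $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise, and let all other values be $0$. Online welfare is at most $n$, and so are online revenue and consumer surplus. The prophet obtains $1+(n-1)(2-\varepsilon)$. Its allocation can be implemented truthfully offline, either with no payments or by charging each renter her full value. Let $n\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Consumer Surplus and Revenue}

The best offline mechanism for consumer surplus or revenue generally depends on $\D$. We now give mechanisms for these objectives that use nothing but the sample.

Let $\theta_i(\ell)=\ell v_i$ with deterministic rental lengths. As in~\cite{BOT25}, each $v_i$ has a density on an interval; let $F_i$ be its distribution function. For a profile $X$ of per-day values and $t\ge i$, define
\[
\tau_{i,t}=\max\big(\{0\}\cup\{X_j:j\le t,\ j\ne i\}\big),\qquad
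\ell_i(X)=\big|\{t\in\{i,\dots,n\}:X_i\ge\tau_{i,t}\}\big|.
\]
The thresholds $\tau_{i,t}$ are nondecreasing in $t$ and do not depend on $X_i$. Ties have probability zero. Without ties, renting to each agent $i$ for $\ell_i(X)$ days gives every day to the highest agent who has arrived, so this is the prophet's plan. Recall that $F_i$ is \emph{regular} if $\varphi_i(v)=v-(1-F_i(v))/F_i'(v)$ is nondecreasing.

\begin{theorem}\label{thm:objectives}
For stagewise-IR agents, each of the following is achieved by a truthful stagewise-IR single-sample mechanism:
\begin{enumerate}
\item consumer surplus at least $(1-\varepsilon)/2$ times the prophet's welfare, for any $\varepsilon\in(0,1)$;
\item consumer surplus at least $1/3$ of the prophet's welfare, with no lotteries in the rental agreements;
\item for regular distributions, revenue at least $1/8$ of that of any Bayesian truthful stagewise-IR offline mechanism.
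\end{enumerate}
\end{theorem}
\begin{proof}
All three mechanisms simulate the plan above and offer a live agent a menu. The menu also determines her outcome in case of a tie.

\emph{Part 1.} Take $W=2$. For each length $\ell\ge1$, offer $\ell$ days with a first-day payment of $\tau_{i,i+\ell-1}$, charged with probability $\varepsilon$. A stagewise-IR agent with value $v$ can accept this option exactly when $v\ge\tau_{i,i+\ell-1}$. It then gives her utility at least $(\ell-\varepsilon)v$, which no shorter option exceeds. So it is optimal to take the longest acceptable option, which has length $\ell_i(v,X_{-i})$. She keeps at least a $1-\varepsilon$ fraction of her value. Lemma~\ref{lem:fresh} gives the bound.

\emph{Part 2.} Take $W=3$, covering the plan by itself plus twice the skip flow. Offer one day at no charge to \emph{every} agent who finds the asset free. This leads to the same state as skipping, so the evolution of the state and scenario is unchanged. Offer a live agent, in addition, each length $\ell\ge2$ for a certain first-day payment of $\tau_{i,i+\ell-1}$. An acceptable option of length $\ell$ gives utility at least $(\ell-1)v$, so again the longest one is optimal.

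Agent $i$ thus gains at least $v_i$ if the asset is free, and a further $(\ell_i-2)^+v_i$ if the step is live. The asset is free with probability at least $2/3$, independently of $v_i$. By Lemma~\ref{lem:fresh}, her expected utility is at least
\[
\tfrac23\,\E[v_i]+\tfrac13\,\E_{X\sim\D}\big[(\ell_i(X)-2)^+X_i\big]\ \ge\ \tfrac13\,\E_{X\sim\D}[\ell_i(X)X_i].
\]
Summing over $i$ gives the claim.

\emph{Part 3.} Take $W=2$, and offer a live agent $i$ day $t$ at price $\max\{s_i,\tau_{i,t}\}$. Prices are nondecreasing, so her optimal purchase is an initial run of days, and she never pays more than $v_i$ on a day. She buys $\ell_i$ days if $v_i\ge s_i$ and none otherwise. In the latter case we leave the asset idle for $\ell_i$ days, so the evolution is again unchanged.

By Lemma~\ref{lem:fresh}, conditioned on a live step, $X_{-i}$, the discarded sample $s_i$, and $v_i$ are independent and have their original laws. With $R_i(p)=p(1-F_i(p))$, the expected revenue is therefore
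\[
\frac12\sum_t\sum_{i\le t}\E\big[R_i(\max\{s_i,\tau_{i,t}\})\big].
\]
Dhangwatnotai, Roughgarden and Yan~\cite{DRY15} prove that, for regular $F_i$ and every $\tau\ge0$,
\[
\E_{s_i\sim F_i}[R_i(\max\{s_i,\tau\})]\ge\tfrac12\sup_{p\ge\tau}R_i(p).
\]
So the revenue is at least $\frac14\sum_tG_t$, where $G_t=\sum_{i\le t}\E[\sup_{p\ge\tau_{i,t}}R_i(p)]$.

We bound $G_t$ as in the analysis of Ronen's lookahead auction~\cite{Ronen01}. Taking $p=\tau_{i,t}$ shows that $G_t$ is at least the expected second-highest of $v_1,\dots,v_t$, taken to be $0$ when $t=1$. Regularity gives $\sup_{p\ge\tau}R_i(p)=\E[\varphi_i(v_i)^+\mathbf 1_{v_i\ge\tau}]$. Thus $G_t$ also equals the expected positive part of the virtual value of the highest of these agents. Since $\varphi_i(v_i)\le v_i$ for the others,
\[
\E\Big[\max_{i\le t}\varphi_i(v_i)^+\Big]\le2G_t.
\]

Finally, consider a Bayesian truthful stagewise-IR offline mechanism. Let $\bar u_i(v)\ge0$ and $\bar\ell_i(v)$ be agent $i$'s expected utility and rental length at value $v$. She can accept every outcome that a lower type accepts. Hence $\bar u_i(v)\ge\bar u_i(v')+(v-v')\bar\ell_i(v')$ for $v'\le v$, so $\bar u_i$ is nondecreasing with derivative at least $\bar\ell_i$ almost everywhere. Thus $\bar u_i(v)$ is at least the integral of $\bar\ell_i$ from the bottom of the support to $v$. Exchanging the order of integration, as in~\cite{Myerson81}, bounds the revenue by
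\[
\sum_i\E[\varphi_i(v_i)\bar\ell_i(v_i)]\le\sum_t\E\Big[\max_{i\le t}\varphi_i(v_i)^+\Big]\le2\sum_tG_t .\qedhere
\]
\end{proof}

Stagewise IR is essential in parts~1 and~2, as the money-burning example of~\cite{HR08} shows. Suppose that agents are quasilinear, with i.i.d.\ exponential values of mean $1$. In a Bayesian truthful mechanism, an agent's expected utility is then at most her expected rental length. Consumer surplus is thus at most $n$, while the prophet's welfare is $\Theta(n\log n)$.

\section{Summary of Our Techniques}\label{sec:tech}

\paragraph{Reusing a sample without biasing it.}
The state of the run is correlated with the scenario, so a report cannot be entered at every step. However, the covers of all scenarios share a common part: each puts mass at least $d(u)$ on every state $u$. The live coin isolates this part, in the manner of Nummelin's splitting of a Markov chain~\cite{Nummelin78}. On the live event the scenario has its original product law, and overwriting one coordinate preserves that law. The coin is tossed before the agent reports, which is why incentives survive.

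\paragraph{One linear program for both bounds.}
A solution of the covering program tells the mechanism how to move. A dual solution is a hard instance: multipliers on actions become deterministic values, and multipliers on states become rare large values. The condition that makes a sample reusable is therefore the same condition that a fully informed policy must meet in order to be ready for rare opportunities.

\section{Future Directions}\label{sec:future}

\paragraph{Dominant strategies for different assets.}
An agent who sees that her preferred asset is busy may misreport in order to obtain another. This is why Theorem~\ref{thm:fleet} gives only Bayesian truthfulness for general fleets. Is the same ratio possible in dominant strategies?

\paragraph{Restricted values.}
The width is exact when arbitrary nonnegative values may be placed on actions. If values are tied across states or identically distributed over time, better ratios may be possible. For which such restrictions does one sample still match full knowledge?

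\paragraph{Computation and unknown transitions.}
For stochastic systems we compute the width only to within an additive $1$, and we leave its exact complexity open. We also assume that transitions are known. It would be useful to understand what is possible when they too are available only through samples.

\end{document}
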